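\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Memory complexity of tree exploration with stop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deterministic robot is placed in an anonymous tree of unknown size;
it has to visit all nodes and then stop.
It is known that $O(\log n)$ bits of memory are sufficient on $n$-node trees,
whereas the best lower bound,
due to Diks, Fraigniaud, Kranakis and Pelc (2002),
is $\Omega(\log\log\log n)$.
This paper closes the gap:
$\frac{1}{2}\log_2 n-O(1)$ bits are necessary, already for maximum degree~3,
and so the complexity of the problem is $\Theta(\log n)$.
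It is also shown that trees of Strahler number at most $h$
can be explored with stop using $O(h)$ bits regardless of their size,
and that $\Omega(h)$ bits are necessary even if $h$ is known.
For robots that are given a bound $N$ on the number of nodes,
the lower bound is raised to $(2-o(1))\log_2\log_2 N$ bits.
\end{abstract}

\tableofcontents

\sloppy

\section{Introduction}

A robot exploring an anonymous graph is an automaton that walks along the edges,
cannot mark the nodes,
and sees only the degree of the current node and the port by which it came.

For arbitrary graphs, the memory needed for exploration is well understood.
Rollik~\cite{Rollik} proved that no finite team of finite automata
can explore all planar graphs.
Fraigniaud et al.~\cite{FIPPP} showed that a single robot
needs $\Omega(\log n)$ bits to explore all graphs with $n$ nodes,
and this is matched by the algorithm of Reingold~\cite{Reingold}.
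A robot that has a pebble and is required to stop
also needs $\Omega(\log n)$ bits~\cite{FIRT}.

In a tree, visiting all nodes is trivial:
it is enough always to leave a node by the next port in the cyclic order.
The difficulty is in finding out that the work is done.
Diks, Fraigniaud, Kranakis and Pelc~\cite{DFKP}
studied two such tasks for a robot that knows neither the tree nor its size.
In \emph{exploration with return},
the robot has to visit all nodes and stop where it has started.
For this task, they proved a lower bound of $\Omega(\log n)$ bits
and an upper bound of $O(\log^2 n)$ bits,
which was later improved to $O(\log n)$ by Amb\"uhl et al.~\cite{AGPRZ}.
In \emph{exploration with stop}, the robot may stop anywhere.
The same upper bound applies,
but the lower bound of Diks et al.~\cite{DFKP} is only $\Omega(\log\log\log n)$.
Apparently, neither bound has been improved since;
see Bojko et al.~\cite{BGKP} for a more recent account of the area.

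The main result of this paper is that exploration with stop
requires $\Omega(\log n)$ bits,
and is therefore asymptotically as hard as exploration with return.
Furthermore, the memory turns out to be governed
by the Strahler number of the tree, which measures the depth of its branching.
In Section~\ref{section_upper},
a robot is constructed that explores every tree with stop
and uses $O(h)$ bits on trees of Strahler number $h$.
Since $h \le \log_2 n+1$, this refines the known upper bound.

The lower bounds are all derived from one construction.
For a robot with $K$ states,
Section~\ref{section_trap} defines a tree with $O(K^2)$ nodes, called a \emph{trap}.
It has a central edge, which the robot can cross only in the middle of a periodic motion.
In Section~\ref{section_detour}, this edge is replaced with a \emph{detour}:
an infinite graph without leaves,
which carries every such periodic motion from one end to the other
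and delivers the robot in the expected state.
A robot that stops on the trap also stops on the modified graph,
and, by unfolding the latter, one obtains a finite tree on which it stops too early.
Hence, a correct robot must use more than $K$ states on a tree with $O(K^2)$ nodes.

Several elements of this argument are known.
The periodic behaviour of an automaton on edge-coloured cubic graphs
is the basis of the traps for general graphs~\cite{FIPPP,FIRT,Rollik}.
Extending a uniform stretch by a multiple of every possible period
goes back to Stearns, Hartmanis and Lewis~\cite{SHL};
Martynova and Okhotin~\cite{MO} substituted subgraphs made of such stretches for edges
in their lower bounds for graph-walking automata.
The use of covering graphs is due to Angluin~\cite{Angluin}.
The new point is that quadratically many nodes are enough
to make all crossings of an edge periodic,
and that all these crossings can then be prolonged at once,
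even though they proceed along different paths.

The bound $\Omega(\log n)$ is established in Section~\ref{section_nodes}.
It uses the assumption that the size of the tree is unknown,
because the tree on which the robot errs is much larger than the trap.
If the robot only has to work on trees with at most $N$ nodes,
the construction gives $(2-o(1))\log_2\log_2 N$ bits;
this is exponentially more than the earlier bound, but is not known to be tight.
In terms of the Strahler number, there is no such loss:
Section~\ref{section_strahler} shows that $\Omega(h)$ bits are necessary even if $h$ is known.
Finally, Section~\ref{section_recognition} extends the logarithmic bound
to recognizing trees among all graphs by a robot whose starting node is marked.

\section{Robots and trees}

All graphs are connected and undirected.
The edges incident to a node of degree $d$
are locally numbered by \emph{ports} $0,\ldots,d-1$;
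the two ports of an edge need not be equal.
Unless stated otherwise, a tree is finite and has at least two nodes.
Logarithms are to base~2.

\begin{definition}[cf.~Diks et al.~\cite{DFKP}]
A \emph{robot} is a triple $R=(Q,q_0,\delta)$, where
\begin{itemize}
\item $Q$ is a set of states, possibly infinite;
\item $q_0\in Q$ is the initial state;
\item $\delta$ is a partial function, which maps a state, a degree $d$
and an entry port $i\in\{0,\ldots,d-1\}\cup\{\bot\}$
either to a new state and an exit port in $\{0,\ldots,d-1\}$,
or to the instruction \textsf{stop}.
\end{itemize}
A computation begins at any node, in the state $q_0$ and with the entry port $\bot$.
It either stops, or fails on an undefined transition, or is infinite.
\end{definition}

\begin{definition}
A robot \emph{explores a tree with stop}
if, from every starting node, it visits all nodes and stops.
A computation \emph{stops prematurely} if it stops while some node is still unvisited.
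The \emph{memory} used by a robot on a class of trees is $\log K$ bits,
where $K$ is the total number of states occurring in its computations on these trees.
\end{definition}

If the states are binary strings,
then some of these $K$ states has length at least $\log K-1$,
so lower bounds carry over to this way of measuring memory.
A robot can be \emph{restricted} to any set of states containing $q_0$
by removing all transitions that lead outside this set.
Every stopping computation of the restricted robot
is a computation of the original one.

The following parameter is an unrooted variant
of the classical Horton--Strahler number,
surveyed by Esparza et al.~\cite{ELS}.

\begin{definition}
For a tree $T$, let $V_0$ be the set of all its nodes.
For $i\ge 0$, let $d_i(v)$ be the number of components of $T-v$ that meet $V_i$,
and let $V_{i+1}=\{\,v \mid d_i(v)\ge 3\,\}$.
The \emph{Strahler number} $h(T)$ is the least $i$ with $V_i=\emptyset$.
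\end{definition}

By induction, $V_{i+1}\subseteq V_i$.
For $V_i\neq\emptyset$, denote by $H_i$ the least subtree containing $V_i$.
The degree of a node $v$ in $H_i$ equals $d_i(v)$,
all leaves of $H_i$ belong to $V_i$,
and $V_{i+1}$ is the set of nodes of degree at least 3 in $H_i$.

\begin{lemma}\label{lemma_strahler}
A tree $T$ with $n$ nodes has $h(T)\le\log n+1$.
If $T$ has a subtree $U$ with at most $\lambda$ leaves,
and every component of $T-U$ has at most $\mu$ nodes, where $\lambda,\mu\ge 1$,
then $h(T)\le\log(\lambda\mu)+4$.
\end{lemma}
\begin{proof}
The tree $H_i$ has at least as many leaves as nodes of degree 3 or more.
Hence, $|V_{i+1}|\le|V_i|/2$, which implies the first bound.

For the second bound, note that if $v\in V_i$ and $i\ge 1$,
then at least three components of $T-v$ have $2^{i-1}$ or more nodes each.
This follows by induction,
because a component of $T-v$ that contains a node $u$
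contains all components of $T-u$ except one.
If $v\notin U$, then all components of $T-v$ except one have fewer than $\mu$ nodes.
Therefore, $V_i\subseteq U$ for $i=\lceil\log\mu\rceil+1$.
Then all nodes of $V_{i+1}$ have degree at least 3 in $U$, so $|V_{i+1}|<\lambda$,
and $\lceil\log\lambda\rceil$ further halvings leave the empty set.
\end{proof}

\section{Upper bound}\label{section_upper}

In the \emph{basic walk}, a robot that enters a node of degree $d$ by port $j$
leaves it by port $(j+1)\bmod d$.
In a tree, this walk repeats a tour
that traverses every edge once in each direction.
In particular, having left a node $v$,
it visits an entire component of $T-v$ before coming back.
The walk can be retraced by leaving through the entry port
and then using $j-1$ instead of $j+1$.

\begin{theorem}\label{theorem_upper}
There is a robot that explores every tree with stop
and, for every $h$, uses $O(h)$ bits on the trees of Strahler number at most $h$.
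\end{theorem}

The robot looks for the last of the subtrees $H_0,H_1,\ldots$, which is a path.
The ends of this path serve as landmarks for counting the tours.
They are recognized by the following procedures.

\begin{lemma}\label{lemma_procedure}
For trees of maximum degree 3 and for each $i\ge 0$,
there is a procedure $P_i$ with $O(i+1)$ bits of memory,
which, having started at a node $v$, ends at $v$,
and reports the number $d_i(v)$ if $v\in V_i$, and ``no'' otherwise.
\end{lemma}
\begin{proof}
The procedure $P_0$ reports the degree of $v$.
The procedure $P_{i+1}$ first calls $P_i$,
and reports ``no'' unless the answer is 3.
If the answer is 3, that is, if $v\in V_{i+1}$,
it does the following for each of the three ports of $v$.
\begin{enumerate}
\item Leave by this port and follow the basic walk,
calling $P_i$ at every node reached, until the answer is 1 or 3.
\item Retrace the walk, calling $P_i$ at every node reached, until the answer is 3.
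\end{enumerate}
It then reports the number of ports for which the first step ended with the answer~3.

To see that this is correct, let $D$ be the component of $T-v$ behind the chosen port.
Since $v$ has degree 3 in $H_i$, the tree $H_i$ enters $D$
and continues as a path up to the first node $u$ of degree 1 or 3 in $H_i$.
In both cases, $u\in V_i$.
The component $D$ meets $V_{i+1}$ if and only if this degree is 3.
Any other node of $D$ with the answer 1 or 3 can be reached only through $u$.
Hence, the first step ends at the first visit to $u$,
the second step ends at $v$,
and the reported number is $d_{i+1}(v)$.

During a call to $P_i$, the procedure $P_{i+1}$ has to remember
its current instruction, the port being tested, the count obtained so far,
and the port by which it entered the current node.
This is a constant number of bits per level of recursion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_upper}]
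First, let the maximum degree be 3.
The robot works in stages $i=0,1,\ldots$
At stage $i$, it follows the basic walk and calls $P_i$ at every node reached.
If the answer is 3, it proceeds to stage $i+1$.
On the seventh answer 0 or 1 within one stage, it stops.

Stage $i$ is reached only if $V_i\neq\emptyset$.
Hence, $i<h(T)$, and $O(h(T))$ bits are used.
Every stage ends, because $H_i$ has a node of degree at most 1.

Assume that $V_{i+1}\neq\emptyset$.
Then the path between any two leaves of $H_i$ passes through $V_{i+1}$,
and so all answers counted at this stage are obtained at the same node.
Four arrivals at one node enclose a complete tour, which meets $V_{i+1}$.
Thus, the robot does not stop at this stage.
If $V_{i+1}=\emptyset$, then $H_i$ is a path, possibly a single node,
and at most six answers are counted per tour.
Then the robot stops after having completed a tour.

Now let $T$ be arbitrary.
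Define a tree $T^*$ of maximum degree 3
by replacing every node of degree $d\ge 4$ with a path of $d$ nodes,
which inherit its edges in the order of ports;
the ports at these nodes are assigned by any fixed rule.
A robot on $T$ can simulate the above robot on $T^*$ without extra states:
the moves along a replacement path
depend only on the state, on the degree and on the entry port,
and are made within a single transition.

It remains to check that $h(T^*)\le 2h(T)$.
It is claimed that every node of $V_{2i}(T^*)$ comes from a node of $V_i(T)$.
This is clear for $i=0$.
Let $x\in V_{2i+2}(T^*)$ come from $v$,
and let $P$ be the path representing $v$, possibly a single node.
Each of the three components of $T^*-x$ contains a node $y\in V_{2i+1}(T^*)$.
Both components of $T^*-y$ that do not contain $x$ meet $V_{2i}(T^*)$,
and the path $P$, which passes through $x$, enters at most one of them.
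Thus, each component of $T^*-x$ contains a node of $V_{2i}(T^*)$ outside $P$.
By the induction hypothesis, three components of $T-v$ meet $V_i(T)$,
and $v\in V_{i+1}(T)$.
\end{proof}

As in the definition, only the states kept between the moves are counted here.
Computing a transition at a node of degree $d$ takes $O(\log d)$ further bits of workspace.

\section{Construction of a trap}\label{section_trap}

In this and the next section, $R$ is a fixed robot with $K$ states, and $m=3K$.

All graphs used in the lower bounds have nodes of degrees 1 and 3 only.
Their edges have \emph{colours} $0,1,2$, distinct at every node.
At a node of degree 3, the port of an edge is its colour; at a leaf, it is 0.

Let $\Gamma$ be the infinite 3-regular tree coloured in this way.
Its nodes are the \emph{reduced words} over $\{0,1,2\}$,
that is, the words without two equal adjacent letters.
They form a group under concatenation with the cancellation of $00$, $11$ and $22$.
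The edge of colour $c$ joins $v$ to $vc$,
and multiplication on the left by any element is an automorphism preserving the colours.
The \emph{central edge} $e$ joins the empty word, denoted by $a$, to the node $b=0$.
It separates the set $\Gamma^+$ of words beginning with 0
from the set $\Gamma^-$ of all other words.

Some elementary properties of this group will be needed.
Every element $g$ other than the identity
is a reduced word $uyu^{-1}$ of one of two kinds.
\begin{itemize}
\item The word $y$ is a single letter.
Then $g$ \emph{flips} the edge between $u$ and $uy$,
and every walk from any node $v$ to $gv$ traverses this edge.
\item The first and the last letters of $y$ are different.
Then $g$ shifts the infinite line through the nodes $uy^j$, $j\in\mathbb{Z}$,
called its \emph{axis}, by $\tau(g)=|y|$ edges.
The \emph{projection} of a node is the nearest node on the axis.
The projections of $v$ and $gv$ are $\tau(g)$ edges apart,
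and every walk from $v$ to $gv$ traverses these edges.
The number $\tau(g)$ is preserved under conjugation.
\end{itemize}

A \emph{move} is a traversal of an edge in a certain direction, together with the state entered.
Its \emph{mode} is the pair of this state and the colour of the edge.
There are $m$ modes.
If a move ends at a node of degree 3, then its mode determines the mode of the next move;
denote this partial function on modes by $f$.

\begin{definition}
A \emph{run} is a sequence of consecutive moves of $R$ in $\Gamma$,
in which the first move is arbitrary.
Its nodes are denoted by $v_0,v_1,\ldots$,
and $s_t$ denotes the mode of the move from $v_{t-1}$ to $v_t$.
\end{definition}

\begin{lemma}\label{lemma_periodic}
A run with more than $m$ moves can be continued forever.
For the continued run, there are $p\le m$ and $g\in\Gamma$, such that
\[
	s_{t+p}=s_t \quad\text{and}\quad v_{t+p}=gv_t \qquad\text{for all } t\ge m.
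\]
Here $p$ is the length of a cycle of $f$,
and $g$ is conjugate to the product of the colours along this cycle.
\end{lemma}
\begin{proof}
Two of the modes $s_1,\ldots,s_{m+1}$ are equal,
and hence $s_m$ lies on a cycle of $f$.
Let $p$ be its length, and let $c_t$ be the colour in $s_t$.
Define $g=v_{m+p}v_m^{-1}=v_m(c_{m+1}\cdots c_{m+p})v_m^{-1}$.
Then $v_{m+p}=gv_m$, and, inductively,
$v_{t+1+p}=v_{t+p}c_{t+1+p}=gv_tc_{t+1}=gv_{t+1}$.
\end{proof}

If a finite tree contained the whole ball of radius $2m$ around $e$,
then a robot coming from a leaf would be moving periodically by the time it reaches $e$.
This ball is exponentially large.
However, only a small part of it can be visited
shortly before or after crossing $e$,
and the rest can be omitted.

\begin{definition}
The \emph{core} $C$ is the subtree of $\Gamma$
formed by all runs with at most $2m$ moves
in which the first move or the last move is along $e$.
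The \emph{trap} $T$ consists of $C$ and of all its neighbours in $\Gamma$,
which become the leaves of $T$.
The two \emph{halves} of the trap are $A=T\cap\Gamma^-$ and $B=T\cap\Gamma^+$.
\end{definition}

Multiplication by 0 on the left maps runs to runs and $e$ to itself.
Therefore, it is an automorphism of $T$ that exchanges the halves.

\begin{lemma}\label{lemma_size}
The trap has at most $100K^2$ nodes.
\end{lemma}
\begin{proof}
There are $2K$ moves along $e$,
and the runs beginning with them contribute at most $2K\cdot 2m$ edges to the core.

Consider the runs that end with a move along $e$.
Each of their edges is the first edge of a run of the same kind, obtained by taking a suffix.
Such a run is determined by its first mode, by its length
and by the direction of its last move:
indeed, the first two determine the sequence of colours,
which can then be traced backwards from $e$.
So these runs contribute at most $m\cdot 2m\cdot 2$ edges.

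In total, $C$ has at most $48K^2$ edges, and $|C|\le 48K^2+1$.
The trap has $|C|+2$ leaves, and hence at most $96K^2+4$ nodes.
\end{proof}

A \emph{flight} is a part of a computation
that begins with a departure from a leaf and ends with the next arrival at a leaf.
Every flight in $T$ is a run.
It is called \emph{crossing} if it begins and ends in different halves.
A flight may traverse $e$ many times, whether it is crossing or not.
The next lemma states that a crossing flight
moves periodically along a line passing through $e$.

\begin{lemma}\label{lemma_crossing}
Let $v_0,\ldots,v_\ell$ be a flight in $T$ from $A$ to $B$.
Then $\ell>4m$, and its infinite continuation in $\Gamma$,
with $p$ and $g$ as in Lemma~\ref{lemma_periodic}, has the following properties.
\begin{enumerate}
\item[(i)] The word $g$ begins with 0 and does not end with 0, and $|g|=\tau(g)\le p$.
In particular, $g\Gamma^+\subseteq\Gamma^+$.
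\item[(ii)] $v_t\in\Gamma^-$ for all $t\le 2m$, and $v_t\in\Gamma^+$ for all $t\ge\ell$.
\item[(iii)] For $t\ge m$, the node $v_t$ is at distance at most $m$ from the axis of $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $v_0,v_\ell\notin C$,
none of the first $2m$ moves and none of the last $2m$ moves is along $e$.
Hence, $\ell>4m$,
the walk $v_m,\ldots,v_{m+p}$ lies in $\Gamma^-$,
and the walk $v_{\ell-p},\ldots,v_\ell$ lies in $\Gamma^+$.
Each of these two walks leads from a node to its image under $g$.

If $g$ were the identity, the two walks would visit the same nodes.
If $g$ flipped an edge, both would traverse this edge.
Thus, $g$ has an axis, and each walk traverses $\tau(g)$ of its edges.
It follows that $\tau(g)\le p$, and that the axis contains $e$.
As the axis passes through the empty word,
$g$ has length $\tau(g)$, and its first and last letters are different.
These are the colours of the two edges of the axis at $a$, so one of them is 0.

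If $g$ ended with 0, then $g\Gamma^-\subseteq\Gamma^-$,
and the run, having spent a whole period in $\Gamma^-$, would never leave it.
This proves~(i).
Since $g\Gamma^+\subseteq\Gamma^+$, the run stays in $\Gamma^+$ from the moment $\ell-p$ on,
which completes the proof of~(ii).
Finally, for $t\ge m$, the walk $v_t,\ldots,v_{t+p}$ meets the axis, and (iii) follows.
\end{proof}

\section{Construction of a ``detour''}\label{section_detour}

The next goal is to make every crossing flight longer by a whole number of its periods.
Different flights follow different axes,
and so each axis is given its own path from $a$ to $b$.
All these paths have the same length.

For each cycle of $f$, consider the product $g$ of its colours,
and let $\Lambda$ be the least common multiple of the numbers $\tau(g)$
over those products that have an axis ($\Lambda=1$ if there are none).
Define
\[
	Z=100K^2\Lambda.
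\]
This number is even, $Z\ge|T|$, and $Z>16m$.

\begin{definition}
A \emph{link} is a reduced word of length $Z+1$ that begins with 0
and has a period $\tau\le m$ dividing $Z$.
\end{definition}

Every link ends with 0, and its reversal is again a link.
There are at least two links: $(01)^{Z/2}0$ and $(02)^{Z/2}0$.
By the theorem of Fine and Wilf~\cite{FineWilf},
a word of length at least $\tau+\tau'$ with periods $\tau$ and $\tau'$
has period $\gcd(\tau,\tau')$.
Therefore, \emph{two links with a common prefix of length $2m$ are equal},
and the same holds for suffixes.

\begin{definition}
The graph $G$ is obtained from the trap $T$
by replacing the edge $e$ with the following subgraph, called the \emph{detour}.
\begin{itemize}
\item For every link, there is a path from $a$ to $b$ coloured by this link.
\item Initial segments of these paths that have the same sequence of colours are identified,
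and so are their final segments.
\item At every new node, for every colour that is missing there,
an edge of this colour is attached, leading to an infinite tree
in which all nodes have degree 3.
\end{itemize}
All nodes of $G$ outside $A\cup B$ are called \emph{new}.
\end{definition}

Only the first $2m-1$ and the last $2m-1$ edges of a path can be shared with other paths.
Thus, the paths branch out from $a$ as a tree,
continue as disjoint \emph{middle parts} of more than $Z-4m$ edges each,
and merge towards $b$ as a tree.
Since links are reduced words, the colours at every node are distinct.
Each of the nodes $a$ and $b$ receives exactly one edge, of colour 0, in place of $e$.
The graph $G$ is infinite, and it has the same leaves as $T$.
The automorphism exchanging $A$ and $B$ extends to $G$.

For $y\in\Gamma$, denote by $\pi(y)$ the node of $G$
reached from $a$ by the sequence of colours $y$, if there is such a walk.
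If $\pi(y)$ has degree 3, then $\pi(yc)$ is its neighbour by the colour $c$, for each $c$.
By the construction, $\pi(y)=y$ for $y\in A$;
and if $w0$ is a link, then $\pi(wy)=y$ for $y\in B$.

\begin{lemma}\label{lemma_new}
If $y\in\Gamma^+$ has length at most $3Z/2$ and does not begin with a link,
then $\pi(y)$ is a new node.
\end{lemma}
\begin{proof}
The walk coloured by $y$ enters the detour and never backtracks.
It is enough to show that it does not arrive at $a$ or at $b$.
If it enters one of the attached infinite trees, it stays there.
Otherwise, in order to arrive at $a$ or at $b$,
it has to pass through the middle part of some path.
It cannot proceed from there straight to $b$, because then $y$ would begin with a link.
So it has to turn away from $b$ and pass through another middle part.
This takes more than $2(Z-4m)>3Z/2$ edges.
\end{proof}

Now it can be shown that the detour does not affect the outcome of any flight.

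\begin{lemma}\label{lemma_flight}
For every flight in $T$, the flight in $G$ with the same first move
ends at the same leaf and in the same state.
If the flight is not crossing, then its length is unchanged;
otherwise, it grows by at most $mZ$.
\end{lemma}

As long as the robot sees only nodes of degree 3,
its walk in $G$ is the image of its run in $\Gamma$ under $\pi$.
Accordingly, the proof consists in finding the first moment at which this image is a leaf.

\begin{proof}[Proof of Lemma~\ref{lemma_flight}]
Let $v_0,\ldots,v_\ell$ be the flight in $T$. By symmetry, assume that $v_0\in A$.

First, let $v_\ell\in A$.
If $v_t\in A$, then $\pi(v_t)=v_t$.
If $v_t\in B$, then $|v_t|<|T|\le Z$, and $\pi(v_t)$ is new by Lemma~\ref{lemma_new}.
So $\pi(v_t)$ has degree 3 for $0<t<\ell$, and $\pi(v_\ell)=v_\ell$, as required.

Now let $v_\ell\in B$, and continue the run in $\Gamma$ as in Lemma~\ref{lemma_crossing}.
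The number $\tau(g)$ divides $\Lambda$.
Let $k=Z/\tau(g)$ and $w=g^k$.
By~(i), the word $w0$ is a link.
Since $v_{\ell+kp}=wv_\ell$ and $s_{\ell+kp}=s_\ell$,
at the moment $\ell+kp$ the image of the run is at the leaf $v_\ell$, in the required state.
Also, $kp\le mZ$.
It remains to prove that $\pi(v_t)$ has degree 3 for $0<t<\ell+kp$.
There are three cases.

\subparagraph{Case 1: $v_t\in\Gamma^-$.}
Then $t<\ell$ by~(ii).
Hence, $v_t$ is a node of degree 3 in $A$, and $\pi(v_t)=v_t$.

\subparagraph{Case 2: $v_t\in w\Gamma^+$.}
Then $t>2m$ by~(ii).
Let $t=t_0+jp$, where $m\le t_0<m+p$.
Since $v_{t_0}\in\Gamma^-$, the node $v_t=g^jv_{t_0}$ is not in $g^j\Gamma^+$.
If $j\le k$, then $w\Gamma^+\subseteq g^j\Gamma^+$, which is a contradiction.
Hence, $j>k$, and $v_t=wv_{t-kp}$ with $m\le t-kp<\ell$.
The node $v_{t-kp}$ lies in $\Gamma^+$ and is an intermediate node of the original flight.
So it is a node of degree 3 in $B$, and $\pi(v_t)=v_{t-kp}$.

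\subparagraph{Case 3: $v_t\in\Gamma^+\setminus w\Gamma^+$.}
Again, $t>2m$.
The word $v_t$ begins with 0 and does not begin with $w0$,
so its projection on the axis is a prefix $w'$ of $w$.
By~(iii), $v_t=w'y$ with $|y|\le m$, and in particular $|v_t|\le Z+m\le 3Z/2$.
Suppose that $v_t$ begins with a link.
Then $|w'|\ge Z+1-m\ge 2m$, and $w'$ is a common prefix of this link and of $w0$.
The two links are then equal, contrary to the assumption of this case.
Therefore, $\pi(v_t)$ is new by Lemma~\ref{lemma_new}.
\end{proof}

\begin{lemma}\label{lemma_stop}
Assume that $R$, having started at a leaf of $T$, stops.
Then this computation has at most $200K^3$ moves and at most $2K$ crossing flights.
Having started at the same leaf of $G$,
the robot stops at the same node and in the same state.
\end{lemma}
\begin{proof}
No move is repeated in a finite computation.
There are fewer than $2K|T|\le 200K^3$ possible moves in $T$, and $2K$ of them are along $e$.
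This gives both bounds.

The computation is a sequence of flights,
followed by a final part, possibly empty, after the last visit to a leaf.
The flights are reproduced in $G$ one by one, by Lemma~\ref{lemma_flight}.
If the final part is non-empty, then it is a run beginning outside $C$.
If it traversed $e$, it would have more than $2m$ moves,
and then, by Lemma~\ref{lemma_periodic}, the robot could not stop at a node of degree 3.
Hence, the final part stays within one half, and it is the same in $G$.
\end{proof}

\section{Lower bound in terms of the number of nodes}\label{section_nodes}

The graph $G$ is not a legal input for the robot,
but a stopping computation on it can be transferred to a finite tree.

\begin{lemma}\label{lemma_premature}
If a robot with $K$ states stops on its trap, having started at a leaf,
then it stops prematurely on a tree $T'$ of maximum degree 3
with $2^{O(\sqrt{K\log 2K})}$ nodes.
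\end{lemma}
\begin{proof}
By symmetry, let the starting leaf be in $A$.
Let $\widetilde{G}$ be the subtree of $\Gamma$ on which $\pi$ is defined.
This is the universal cover of $G$:
the mapping $\pi$ is onto, and it preserves degrees and ports.
The computation on $\widetilde{G}$ from the same leaf
is mapped by $\pi$ to the computation on $G$, and so it stops by Lemma~\ref{lemma_stop}.

Let $T'$ consist of the nodes of $\widetilde{G}$ visited in this computation
and of all their neighbours.
The unvisited neighbours become leaves.
Every visited node keeps its degree and its ports,
and hence the computation on $T'$ is the same.
Since $\widetilde{G}$ is infinite and connected, there is at least one unvisited neighbour.
Thus, the robot stops prematurely.

By Lemmata~\ref{lemma_flight} and~\ref{lemma_stop},
the computation has at most $200K^3+2KmZ$ moves, and so $|T'|=O(K^4\Lambda)$.
Each number $\tau(g)$ in the definition of $\Lambda$
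is at most the length of the corresponding cycle of $f$.
These cycles are disjoint, and therefore the sum of these numbers is at most $m$.
By Landau's theorem~\cite{Landau},
the least common multiple of positive integers with sum at most $m$
does not exceed $\exp\big((1+o(1))\sqrt{m\ln m}\big)$.
This gives the stated size.
\end{proof}

\begin{theorem}\label{theorem_main}
Let a robot explore with stop all trees of maximum degree 3.
Then, for every $n\ge 2$, it uses more than $\frac{1}{2}\log n-4$ bits
on such trees with at most $n$ nodes.
\end{theorem}
\begin{proof}
Let $K$ be the number of states used on these trees,
and let $R$ be the restriction of the robot to these states.
Suppose that $100K^2\le n$.
By Lemma~\ref{lemma_size}, the trap for $R$ has at most $n$ nodes,
and so $R$ stops on it.
By Lemma~\ref{lemma_premature}, $R$ stops prematurely on some tree of maximum degree 3,
and then so does the original robot.
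This is a contradiction, and hence $K>\sqrt{n}/10$.
\end{proof}

Together with the upper bound of Amb\"uhl et al.~\cite{AGPRZ},
or with Theorem~\ref{theorem_upper},
this determines the memory complexity of exploration with stop as $\Theta(\log n)$.

If the robot is allowed to err on large trees,
then the size of $T'$ has to be taken into account.

\begin{theorem}\label{theorem_known_size}
A robot that explores with stop all trees of maximum degree 3 with at most $N$ nodes
uses at least $(2-o(1))\log\log N$ bits on these trees.
\end{theorem}
\begin{proof}
Restrict the robot to the $K$ states used on these trees.
Either its trap has more than $N$ nodes,
or the robot stops on the trap,
and then the tree $T'$ in Lemma~\ref{lemma_premature} must have more than $N$ nodes.
In both cases, $\log N=O(\sqrt{K\log 2K})$,
and so $K\ge(\log N)^{2-o(1)}$.
\end{proof}

\section{Lower bound in terms of the Strahler number}\label{section_strahler}

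Although the tree $T'$ may be large, it has little branching:
it consists of a few copies of the halves of the trap
and a few long paths, with small subtrees attached to them.
This implies that Theorem~\ref{theorem_upper} is optimal,
even for robots designed for one particular value of $h$.

\begin{theorem}\label{theorem_strahler}
A robot that explores with stop all trees of maximum degree 3
and of Strahler number at most $h$
uses more than $(h-22)/6$ bits on these trees.
\end{theorem}

The theorem is inferred from the following estimate.

\begin{lemma}\label{lemma_thin}
The tree $T'$ constructed in Lemma~\ref{lemma_premature} satisfies $h(T')\le 6\log K+22$.
\end{lemma}
\begin{proof}
The preimage of $A\cup B$ in $\widetilde{G}$ consists of disjoint copies of $A$ and of $B$.
By the proof of Lemma~\ref{lemma_flight},
a flight that is not crossing ends in the same copy in which it begins,
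whereas a crossing flight leads to a copy
joined to the previous one by a path coloured by a link.
Let $U$ be the union of the starting copy
and of these copies and paths, over all crossing flights.
Then $U$ is a subtree of $\widetilde{G}$.
It contains at most $2K+1$ copies, each with at most $50K^2$ nodes,
and all its leaves are in these copies.
So $U$ has at most $150K^3$ leaves,
and the same is true for its subtree $U'=U\cap T'$.

Let $D$ be a component of $T'-U'$.
The moves outside the crossing flights visit at most $200K^3$ nodes of $D$.
Consider one crossing flight, and rename the nodes of $\widetilde{G}$,
so that the flight and the copy it starts from
are as in the proof of Lemma~\ref{lemma_flight}.
In Cases~1 and~2 of that proof, the node $v_t$ is in $U$.
In Case~3, its projection on the axis lies on the path from $a$ to $w0$, which is contained in $U$.
Since $D$ is connected and disjoint from this path,
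all nodes $v_t\in D$ have the same projection.
For $t\ge m$ and $j\ge 1$, the nodes $v_t$ and $v_{t+jp}=g^jv_t$ have different projections.
Hence, this flight visits at most $p\le m$ nodes of $D$.

Overall, $D$ has at most $200K^3+2Km\le 206K^3$ visited nodes.
Unless $D$ is a single node, each of its other nodes is adjacent to one of these,
and so $|D|\le 1000K^3$.
By Lemma~\ref{lemma_strahler},
$h(T')\le\log(150K^3\cdot 1000K^3)+4\le 6\log K+22$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_strahler}]
Suppose that the robot uses $K$ states on these trees, where $6\log K+22\le h$,
and restrict it to these states.
By Lemmata~\ref{lemma_strahler} and~\ref{lemma_size},
its trap has Strahler number at most $2\log K+8\le h$, and so the robot stops on it.
Then it stops prematurely on $T'$.
This is a contradiction, because $h(T')\le h$ by Lemma~\ref{lemma_thin}.
\end{proof}

\section{Lower bound for recognizing trees}\label{section_recognition}

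If the starting node carries a mark visible to the robot,
then trees of bounded degree can be explored with stop in constant memory.
However, the mark does not help in verifying that the graph is a tree.

Let the transition function also depend on whether the current node is the starting node.
A robot is said to \emph{recognize trees}
if it stops on every tree and does not stop on any finite graph with a cycle,
whatever the starting node.
On the latter graphs, it may either fail or walk forever.

\begin{theorem}
A robot with a marked starting node that recognizes trees among the graphs of maximum degree 3
uses more than $\frac{1}{2}\log n-4$ bits on the trees with at most $n$ nodes.
On the other hand, $O(\log n)$ bits on these trees are sufficient, even without the mark.
\end{theorem}
\begin{proof}
Restrict the robot to the $K$ states used on these trees,
construct its trap using the transitions at unmarked nodes,
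and suppose that $100K^2\le n$.
Then the robot stops on the trap, having started at a marked leaf.
The mark affects only the transitions at this leaf,
and so Lemma~\ref{lemma_stop} holds with the same proof: the robot stops on $G$.
Cut the attached infinite trees beyond the visited nodes.
The resulting graph is finite, and the computation is unchanged.
Since there are at least two links, this graph has a cycle, which is a contradiction.

The robot in Theorem~\ref{theorem_upper} recognizes trees.
Indeed, a graph with a cycle has an infinite universal cover.
If the robot stopped on such a graph, then, as in Lemma~\ref{lemma_premature},
it would stop prematurely on a finite tree.
\end{proof}

\section{Conclusion}

Exploring an anonymous tree of unknown size with stop takes $\Theta(\log n)$ bits,
and the least number of states in a finite robot
that does this for all trees of Strahler number at most $h$ is $2^{\Theta(h)}$.
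The constant factors in both bounds remain to be determined.

For robots that know a bound $N$ on the number of nodes, a gap remains
between $(2-o(1))\log\log N$ bits in Theorem~\ref{theorem_known_size}
and $\log N+O(1)$ bits needed to count the steps of the basic walk.
The obstacle is that a robot can count its steps modulo many small primes in turn,
and this makes the detour superpolynomially long.
It would be interesting to know whether such counting
actually allows exploration with stop in $o(\log N)$ bits.

Finally, the size of the trap depends on determinism,
which leaves only a few runs through the central edge.
For randomized robots that never stop prematurely, this argument does not apply,
and their memory complexity is left as an open problem.

\end{document}
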